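\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Semialgebraic Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Schur multipliers whose symbol is the indicator of a semialgebraic set, when the columns are indexed by $N$ arbitrary points of $\R^d$. Parcet, de la Salle and Tablate showed that, in the presence of curvature, such multipliers are not uniformly bounded on the Schatten class $S_p$ for any $p\neq2$. We find the largest possible rate of growth. If $|\frac12-\frac1p|\geq\frac14$, it is $N^{|\frac12-\frac1p|-\frac1{2d}+o(1)}$ in every dimension $d\geq 2$. In the plane the exponent is determined for all $p$, and on the critical class $S_4$ the precise order is $\log N$. A Bochner--Riesz theorem for Schur multipliers with an arbitrary smooth phase follows.

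The proofs combine polynomial partitioning with a form of Cotlar's identity which comes from the Mayer--Vietoris sequence.
\end{abstract}
\maketitle

\section{Introduction}
For finite sets $X,Y$ and $m:X\times Y\to\C$, the Schur multiplier with symbol $m$ is the map
\[
A\mapsto m\circ A,\qquad (m\circ A)(x,y):=m(x,y)A(x,y).
\]
We let the entries of $A$ be $r\times r$ matrices and write $\|A\|_p$ for the Schatten norm. The completely bounded norm $\|m\|_{\M_p}$ is the least constant $C$ such that $\|m\circ A\|_p\leq C\|A\|_p$ for all $r$ and $A$. It equals $\sup|m|$ when $p=2$ and it is the same for $p$ and its conjugate exponent, so we state all results for $2\leq p\leq\infty$.

Our subject is the size of this norm for symbols cut out by polynomial inequalities. Given a semialgebraic set $\Sigma\subset\R^a\times\R^d$, put
\[
K_{\Sigma,p}(N):=\sup\big\{\|\ind_\Sigma|_{X\times Y}\|_{\M_p}:\ X\subset\R^a\text{ finite},\ Y\subset\R^d,\ \#Y\leq N\big\}.
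\]
The model case is the incidence relation between half-spaces and points,
\begin{equation}\label{e:half}
\mathcal H_d:=\{(x,y)\in\R^d\times\R^d:\ x_d-y_d+x_1y_1+\dots+x_{d-1}y_{d-1}>0\}.
\end{equation}
For $d=1$ this gives the triangular truncation, which is bounded for $1<p<\infty$. For $d\geq 2$ it is a projective form of the \emph{spherical Hilbert transform}, the multiplier with symbol $\sgn\langle x,y\rangle$ on $\mathbb S^d\times\mathbb S^d$. Parcet, de la Salle and Tablate \cite{PST} proved that the latter is unbounded on $S_p$ for every $p\neq2$, and that the same happens for every transverse curved boundary. Their theorem is qualitative. It leaves open how fast the norms of the finite sections can grow, and this is the problem we address.

\subsection{Sharp growth for arbitrary finite subsets of $\R^d$}
In the first result the points are not assumed to be separated or evenly spread, and the number of rows plays no role.

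\begin{theorem}\label{t:main}
Let $d\geq2$ and let $\Sigma\subset\R^a\times\R^d$ be semialgebraic. For $4\leq p\leq\infty$ and $\eps>0$,
\[
K_{\Sigma,p}(N)\lesssim_{\Sigma,\eps}N^{\frac12-\frac1p-\frac1{2d}+\eps}.
\]
The exponent cannot be lowered for $\Sigma=\mathcal H_d$, even for $N\times N$ matrices with scalar entries.
\end{theorem}

The case $p=\infty$ is essentially known, see \S\ref{s:back}. For finite $p$, the best earlier bound that we know of for arbitrary $X,Y$ comes from interpolating that case with $p=2$, and it is larger by the factor $N^{1/(dp)}$.

Theorem~\ref{t:main} also gives the growth exponent of the spherical Hilbert transform on $N$ points of $\mathbb S^d$. For the upper bound, project the columns radially to the $2d+2$ faces of a cube. For the lower bound, note that the expression in \eqref{e:half} is an inner product in $\R^{d+1}$.

\subsection{The critical estimate in the plane}
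When $d=2$ the exponent in Theorem~\ref{t:main} vanishes at $p=4$. There we obtain the exact order.

\begin{theorem}\label{t:plane}
Let $\Sigma\subset\R^a\times\R^2$ be semialgebraic and $N\geq2$. Then
\[
K_{\Sigma,p}(N)\lesssim_\Sigma(\log N)^{2-\frac4p},\qquad 2\leq p\leq4.
\]
Moreover $K_{\mathcal H_2,4}(N)\sim\log N$, and the lower bound is attained on $N\times N$ matrices with scalar entries.
\end{theorem}

Interpolation had given $N^{1/8+\eps}$ at $p=4$. Together, the two theorems determine the growth exponent in the plane for every $p$. They show, for instance, that every $N\times N$ sign matrix of sign-rank three is a multiplier of norm $O(\log N)$ on $S_4$.

Two things are not settled here. In the plane we do not identify the power of the logarithm for $2<p<4$. For $d\geq3$ we do not find the exponent in the range $2<p<4$. One expects it to be $\max\{0,\frac12-\frac1p-\frac1{2d}\}$, but this would imply the Bochner--Riesz conjecture with operator coefficients; see Remark~\ref{r:br}.

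\subsection{Bochner--Riesz symbols with arbitrary phase}
For a bounded function $m$ on an infinite product set, let $\|m\|_{\M_p}$ be the supremum of the norms of its finite sections. If $m$ is continuous on $\R^a\times\R^d$, this is the completely bounded norm of the multiplier acting on integral operators \cite[Theorem 1.19]{LdlS}.

\begin{theorem}\label{t:br}
Let $d\geq2$, let $\phi\in C^\infty(\R^a\times\R^d)$ be real valued and let $\chi\in C_c^\infty(\R^a\times\R^d)$. Then
\[
\|\chi\,\phi_+^\alpha\|_{\M_p}<\infty\qquad\text{if}\quad 4\leq p\leq\infty,\quad \alpha>d\Big(\frac12-\frac1p\Big)-\frac12 .
\]
\end{theorem}

There is no curvature or transversality hypothesis, and $\nabla\phi$ may vanish. The bound on $\alpha$ is the usual critical index. For $d=2$ every $\alpha>0$ is allowed on $S_4$, as in the theorem of Carleson and Sj\"olin \cite{CSj}.

\subsection{Motivation and Background}\label{s:back}
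By transference \cite{CdlS}, Schur multipliers with symbol $m(x-y)$ correspond to Fourier multipliers on matrix-valued functions. In this dictionary the theorem of \cite{PST} extends Fefferman's ball multiplier theorem \cite{Fef}. Classical quantitative companions of Fefferman's theorem are the Bochner--Riesz estimates and C\'ordoba's logarithmic bound for polygons \cite{Cor}. With operator coefficients, Chen, Xu and Yin \cite{CXY} treated the Bochner--Riesz means of order $\alpha>(d-1)|\frac12-\frac1p|$, and Lai \cite{Lai} obtained the full range for $d=2$. A recent preprint \cite{OAI} proves the scalar conjecture for $d=3$. All of these results concern translation invariant symbols, whereas a general pair $X,Y$ has no group structure and no preferred scale.

Rough symbols on the sphere matter in the rigidity theory of higher rank lattices. Lafforgue and de la Salle \cite{LdlS} showed that if $\varphi(\langle x,y\rangle)$ is a multiplier on $\mathbb S^d$ for some $p>\frac{2d}{d-1}$, then $\varphi$ is locally H\"older continuous. The amount of regularity that is forced is discussed in Parcet's survey \cite{Par} and was linked to the Kakeya problem by de la Salle \cite{dlS}. Applied in local charts to $\langle x,y\rangle_+^\alpha$, Theorem~\ref{t:br} shows that for $p\geq4$ no H\"older exponent above the critical index can be forced.

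At $p=\infty$ the multiplier norm is the factorization norm $\gamma_2$, which is equivalent to hereditary discrepancy up to logarithms \cite{MNT}. The exponent $\frac12-\frac1{2d}$ is then familiar from Alexander's lower bound for half-spaces \cite{Ale} and from partition trees for semialgebraic ranges \cite{AMS}. Exact incidences between points and hyperplanes behave differently, and were recently studied by Adibelli and Tomon \cite{AT}.

\subsection{Methodology}
The $S_4$ norm of $m\circ A$ depends on the symbol through the products $m(x,\cdot)m(x',\cdot)$ of two rows. Cotlar's identity \cite{Cot} rewrites such a product for the Hilbert transform as a sum of terms with one factor only. This device is also used for the triangular truncation \cite{GK} and for free Hilbert transforms \cite{MR}. Our observation is that it survives for curved boundaries, on any simply connected region where the boundaries of the two rows do not meet. The identity therefore fails only along a set of codimension two.

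In the plane that set is finite, and a dyadic decomposition in the manner of Rademacher and Menshov completes the proof. In higher dimensions we split the columns with the polynomial partition of Guth and Katz \cite{GuK} and apply the Cauchy--Schwarz inequality over the exceptional cells. Recursions which pair a polynomial partition with a square function were developed for directional operators by Di Plinio and Parissis \cite{DP1,DP2} and by Kim and Pramanik \cite{KP}. There the loss is the number of cells met by a hyperplane. Here it is the number of cells met by a variety of codimension two, and the difference accounts for the gain over interpolation. The lower bounds are discrete versions of the radial examples of Herz \cite{Her}.

\subsection{Notation}
The following conventions are used throughout.
\begin{itemize}
\item $|T|$ is the Hilbert--Schmidt norm of an $r\times r$ matrix $T$, so that $\|A\|_2^2=\sum_{x,y}|A(x,y)|^2$.
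\item $A_E$ is the matrix obtained from $A$ by replacing the columns outside $E$ with zero.
\item $Z(P)$ is the real zero set of a polynomial $P$. The \emph{cells} of $P$ are the connected components of $\R^d\setminus Z(P)$.
\item $e(t):=\exp(2\pi it)$. Implicit constants may always depend on $d$.
\end{itemize}

\subsection{Structure of the article}
Section~\ref{s:pre} lists the standard tools and proves the topological lemma. The upper bound in Theorem~\ref{t:plane} is proved in Section~\ref{s:plane}, and its argument is extended to all dimensions in Section~\ref{s:alg}. Section~\ref{s:sharp} contains the examples and concludes the proofs of Theorems~\ref{t:main} and~\ref{t:plane}. Theorem~\ref{t:br} is deduced in Section~\ref{s:br}.

\section{Multiplier norms, cells and a splitting lemma}\label{s:pre}

\subsection{Multiplier norms}
The norm $\|\cdot\|_{\M_p}$ is submultiplicative, and by complex interpolation its logarithm is convex in $1/p$. A symbol $u(x)v(y)$ has norm at most $\sup|u|\sup|v|$. In particular
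\begin{equation}\label{e:trivial}
\|m\|_{\M_p}\leq\#Y\,\sup|m| .
\end{equation}
Deleting rows or columns does not increase the norm. Repeating them does not change it, since repetitions can be absorbed in the size $r$ of the entries.

If the sets $E_j\subset Y$ are pairwise disjoint, then
\begin{equation}\label{e:cols}
\sum_j\|A_{E_j}\|_4^4\leq\|A\|_4^4 .
\end{equation}
Indeed $\|A\|_4^4=\tr(AA^*)^2$, we have $AA^*\geq\sum_jA_{E_j}A_{E_j}^*$, and the product of two positive matrices has nonnegative trace.

Finally, if $\phi$ takes values in $[s_0,s_1]$ and $F\in C^1[s_0,s_1]$, then
\begin{equation}\label{e:layer}
F(\phi)=F(s_0)+\int_{s_0}^{s_1}F'(s)\,\ind_{\{\phi>s\}}\,ds .
\end{equation}

\subsection{Cells}
We use three results from real algebraic geometry.
\begin{itemize}
\item[(P1)] \cite[Theorem 4.1]{GuK} For every finite $Y\subset\R^d$ and $D\geq1$ there is a nonzero polynomial of degree at most $D$, each of whose cells contains at most $C_dD^{-d}\#Y$ points of $Y$.
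\item[(P2)] \cite{BB} Let $W\subset\R^d$ be the common zero set of at most two polynomials of degree at most $k$, and let $W$ have real dimension at most $j$. If $D\geq1$ and $\deg P\leq D$, then $W\setminus Z(P)$ has at most $C_{d,k}D^j$ connected components. In particular $W$ meets at most $C_{d,k}D^j$ cells of $P$, and $P$ has $O(D^d)$ cells.
\item[(P3)] \cite[Chapters 5 and 11]{BPR} There is a constant $E=E(d,D)$ with the following property. For every nonzero $P$ of degree at most $D$ there are a finite family $\mathcal F$ of disjoint open sets, each homeomorphic to $\R^d$ and disjoint from $Z(P)$, and a nonzero polynomial $R$ of degree at most $E$, such that $\R^d\setminus\bigcup\mathcal F\subset Z(R)$.
\end{itemize}
In (P3), $\mathcal F$ consists of the open cells of a cylindrical decomposition adapted to $P$. The remaining cells have lower dimension, and their number and complexity are bounded in terms of $d$ and $D$, which gives $R$. Note that $Z(R)$ contains $Z(P)$ and the boundary of every member of $\mathcal F$.

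\subsection{The splitting lemma}
The next statement will take the place of Cotlar's identity.

\begin{lemma}\label{l:mv}
Let $\Omega$ be homeomorphic to $\R^d$ and let $\Omega=U\cup U'$, where $U,U'$ are open and have at most $L$ connected components each. Every locally constant function $h:U\cap U'\to[-1,1]$ can be written as
\[
h=c+c',\qquad |c|,|c'|\leq2L,
\]
with $c$ locally constant on $U$ and $c'$ locally constant on $U'$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence with real coefficients contains the exact piece
\[
H^0(U)\oplus H^0(U')\to H^0(U\cap U')\to H^1(\Omega)=0 .
\]
Since $H^0$ is the space of locally constant functions, $c$ and $c'$ exist. To bound them, consider the graph whose vertices are the components of $U$ and those of $U'$, two vertices being joined if the components intersect. It has at most $2L$ vertices, and it is connected because $\Omega$ is. Replacing $(c,c')$ by $(c+t,c'-t)$, we may assume that the value at one vertex is zero. Along an edge $|c+c'|\leq1$, so the absolute values at the two ends differ by at most $1$. The bound follows.
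\end{proof}

\section{Cotlar's identity in the plane}\label{s:plane}
In two dimensions the identity takes an elementary form: where two rows of zeros and ones are nested, their product is one of them.

\begin{proposition}\label{p:nested}
Let $m:X\times Y\to\{0,1\}$ and $g:Y\to\{1,\dots,N\}$. Suppose that for all $x,x'\in X$ the set $\{1,\dots,N\}$ can be split into at most $k$ intervals $J$, such that on each $g^{-1}(J)$ either $m(x,\cdot)\leq m(x',\cdot)$ or $m(x,\cdot)\geq m(x',\cdot)$. Then
\[
\|m\|_{\M_4}\leq2\sqrt k\,(1+\log_2N).
\]
\end{proposition}

\begin{proof}
Let $B=m\circ A$, and write $A_I$ for $A_{g^{-1}(I)}$. We have
\[
BB^*(x,x')=\sum_{y}m(x,y)m(x',y)\,A(x,y)A(x',y)^* .
\]
Fix $x,x'$. Each of the intervals $J$ is a disjoint union of dyadic intervals $I$, at most two of each length $2^j\leq N$. On $g^{-1}(I)$ the product $m(x,\cdot)m(x',\cdot)$ equals $m(x,\cdot)$ or $m(x',\cdot)$. The sum over $y\in g^{-1}(I)$ is therefore the $(x,x')$ entry of $B_IA_I^*$ or of $A_IB_I^*$. By Cauchy--Schwarz,
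\[
|BB^*(x,x')|\leq\sqrt{2k}\sum_{j}\Big(\sum_{|I|=2^j}|B_IA_I^*(x,x')|^2+|A_IB_I^*(x,x')|^2\Big)^{\frac12},
\]
where the inner sum now runs over all dyadic intervals of length $2^j$. Take the $\ell^2$ norm in $(x,x')$. H\"older's inequality and \eqref{e:cols} give
\[
\sum_{|I|=2^j}\|B_IA_I^*\|_2^2\leq\sum_{|I|=2^j}\|B_I\|_4^2\|A_I\|_4^2\leq\|B\|_4^2\|A\|_4^2 .
\]
Hence $\|B\|_4^2=\|BB^*\|_2\leq2\sqrt k\,(1+\log_2N)\|B\|_4\|A\|_4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:plane}]
Write $y=(s,t)$. By cylindrical decomposition in the variable $t$, the function $\ind_\Sigma$ is a finite signed sum of functions of the form
\[
\ind_{\{t>h(x,s)\}}\qquad\text{or}\qquad\ind_{\{t\geq h(x,s)\}},
\]
where $h:\R^{a+1}\to\R\cup\{\pm\infty\}$ is semialgebraic. The set of $(x,x',s)$ with $h(x,s)\geq h(x',s)$ is semialgebraic too. So there is $k=k(\Sigma)$ such that, for all $x,x'$, the $s$-axis splits into at most $k$ intervals, possibly degenerate, on each of which one of $h(x,\cdot)$, $h(x',\cdot)$ dominates the other. Each summand thus satisfies the hypothesis of Proposition~\ref{p:nested}, with $g(y)$ the rank of $s$ among the first coordinates of the points of $Y$. This proves the case $p=4$. Interpolation with $p=2$ gives the rest.
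\end{proof}

\begin{remark}
The same argument proves Meyer's inequality with operator coefficients for arbitrary directions. Let $v_1,\dots,v_N\in\mathbb S^1$ be ordered by angle, let $f_j$ be matrix-valued Schwartz functions on $\R^2$, and let $\widehat{F_j}=\ind_{\{\xi\cdot v_j>0\}}\widehat{f_j}$. Then
\[
\Big\|\Big(\sum_jF_jF_j^*\Big)^{\frac12}\Big\|_{L^4(\R^2;S_4)}\leq2\sqrt3\,(1+\log_2N)\Big\|\Big(\sum_jf_jf_j^*\Big)^{\frac12}\Big\|_{L^4(\R^2;S_4)} .
\]
Indeed, the Fourier transform of $F_jF_j^*$ at $z$ equals that of $f_jF_j^*$ if $z\cdot v_j\geq0$, and that of $F_jf_j^*$ otherwise. For fixed $z$ this alternative splits $\{1,\dots,N\}$ into at most three intervals. One then repeats the proof of Proposition~\ref{p:nested}, with Plancherel's theorem in place of the sum over $(x,x')$. For scalar functions, logarithmic bounds of this kind follow from Katz's maximal theorem \cite{Katz}; see \cite{ADHPR} for finer estimates.
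\end{remark}

\section{Cotlar's identity on the cells of a polynomial}\label{s:alg}
The splitting lemma produces symbols more complicated than the one we start from. We therefore work in a class which contains them all.

\begin{definition}
Let $X$ be a finite set and let $Y\subset\R^d$ be finite. A symbol $m:X\times Y\to[-1,1]$ has \emph{degree} $k$ if for each $x\in X$ there is a polynomial $q_x$ of degree at most $k$, with no zero on $Y$, such that $m(x,\cdot)$ extends to a locally constant function
\[
m_x:\R^d\setminus Z(q_x)\to[-1,1].
\]
For real $N>0$, let $\mathsf K_{k,p}(N)$ be the supremum of $\|m\|_{\M_p}$ over the symbols of degree $k$ with $\#Y\leq N$.
\end{definition}

Thus $\mathsf K_{k,p}(N)=0$ for $N<1$, and $1\leq\mathsf K_{k,p}(N)\leq N$ for $N\geq1$ by \eqref{e:trivial}.

\begin{proposition}\label{p:rec}
Let $d\geq2$ and $k\geq1$. There is $C_1=C_1(d,k)$ such that, for every $D\geq1$, one can find $k'$ and $C_2$ depending only on $d,k,D$ for which
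\begin{align}
\mathsf K_{k,4}(N)^2&\leq C_1D^{\frac{d-2}2}\,\mathsf K_{k,4}(C_1D^{-d}N)^2+C_2\,\mathsf K_{k',4}(N),\label{e:rec4}\\
\mathsf K_{k,\infty}(N)&\leq C_1D^{\frac{d-1}2}\,\mathsf K_{k,\infty}(C_1D^{-d}N)+C_2\label{e:recinf}
\end{align}
for all $N\geq1$.
\end{proposition}

The degree goes up in the last term of \eqref{e:rec4}, but that term is not squared. This will allow us to close the recursion.

\subsection{The partition}
Let $m$ have degree $k$ and let $\#Y\leq N$. A small displacement of the points of $Y$ does not change the matrix $m$, so we may assume that all their coordinates are algebraically independent over $\mathbb Q$. A nonzero polynomial of degree at most $E$ then vanishes at fewer than $\binom{E+d}{d}$ points of $Y$. Otherwise the determinant of the monomials evaluated at that many points, which is a nonzero polynomial with integer coefficients, would vanish.

Choose $P$ by (P1), and then $\mathcal F$ and $R$ by (P3). The set $Y\cap Z(R)$ has $O_D(1)$ points. By \eqref{e:trivial} these columns contribute $O_D(1)$ to the norm of $m$, at the price of enlarging $C_1$ and $C_2$. We discard them and assume from now on that
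\[
Y\cap Z(R)=\varnothing .
\]
Fix $A$ and let $B=m\circ A$. For every cell $O$ of $P$,
\begin{equation}\label{e:cell}
\|B_O\|_p\leq\mathsf K_{k,p}(C_dD^{-d}N)\,\|A_O\|_p .
\end{equation}

\subsection{Proof of \eqref{e:rec4}}
We begin by moving the boundaries of the rows so that any two of them meet in codimension two. By Sard's theorem there are numbers
\[
0<\tau,\tau'<\min\{q_x(y)^2:\ x\in X,\ y\in Y\}
\]
such that $(\tau,\tau')$ is a regular value of $(q_x^2,q_{x'}^2):\R^d\to\R^2$ for all $x,x'\in X$, including $x=x'$. Put
\[
F_x:=\{q_x^2=\tau\},\qquad F'_{x'}:=\{q_{x'}^2=\tau'\}.
\]
Then $F_x\cap F'_{x'}$ is empty or a manifold of dimension $d-2$. Let $\mathcal O(x,x')$ be the set of cells of $P$ which meet it. By (P2),
\begin{equation}\label{e:count}
\#\mathcal O(x,x')\lesssim_kD^{d-2}.
\end{equation}
Define $h_x:=m_x$ on $\{q_x^2>\tau\}$ and $h_x:=0$ on $\{q_x^2<\tau\}$. This function is locally constant off $F_x$ and agrees with $m(x,\cdot)$ on $Y$. Define $h'_{x'}$ in the same way with $\tau'$.

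Let $k':=2k+E$, and let $L$ be a bound for the number of cells of a polynomial of degree at most $k'$. List the cells of $(q_x^2-\tau)R$ as $U_1(x),\dots,U_L(x)$, allowing empty sets, and those of $(q_{x'}^2-\tau')R$ as $U_1'(x'),\dots,U_L'(x')$. The symbols
\[
u_i(x,y):=\ind_{U_i(x)}(y),\qquad u_i'(x',y):=\ind_{U_i'(x')}(y)
\]
have degree $k'$. Each nonempty $U_i(x)$ is connected and avoids $Z(R)$, so it lies in $\Omega\setminus F_x$ for a single $\Omega\in\mathcal F$. Conversely, every component of $\Omega\setminus F_x$ is open, hence contains one of the nonempty $U_i(x)$. So $\Omega\setminus F_x$ has at most $L$ components. The same holds for the primed objects.

\begin{lemma}\label{l:cotlar}
For all $x,x'\in X$ there are real numbers $c_i(x,x')$ and $c_i'(x,x')$, of absolute value at most $2L$, such that for every $y\in Y$
\begin{align*}
m(x,y)m(x',y)={}&\sum_{O\in\mathcal O(x,x')}\ind_O(y)\,m(x,y)m(x',y)\\
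&+\sum_{i=1}^Lc_i(x,x')\,u_i(x,y)+\sum_{i=1}^Lc_i'(x,x')\,u_i'(x',y).
\end{align*}
\end{lemma}

\begin{proof}
Each $\Omega\in\mathcal F$ lies in one cell $O$ of $P$. If $O\in\mathcal O(x,x')$, give the coefficient $0$ to all the sets $U_i(x)$ and $U_i'(x')$ contained in $\Omega$. If not, $F_x\cap F'_{x'}\cap\Omega=\varnothing$. Lemma~\ref{l:mv} then applies with
\[
U=\Omega\setminus F_x,\qquad U'=\Omega\setminus F'_{x'},\qquad h=h_xh'_{x'},
\]
and gives $h=c+c'$. Let $c_i(x,x')$ be the value of $c$ on $U_i(x)\subset\Omega$, and let $c_i'(x,x')$ be the value of $c'$ on $U_i'(x')\subset\Omega$. Every $y\in Y$ lies in exactly one $\Omega$, one $U_i(x)$ and one $U_j'(x')$, and the last two are contained in the first. The identity follows.
\end{proof}

Multiply the identity of Lemma~\ref{l:cotlar} by $A(x,y)A(x',y)^*$ and sum over $y$. With \eqref{e:count} and Cauchy--Schwarz this yields
\begin{align*}
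|BB^*(x,x')|\leq{}&C_kD^{\frac{d-2}2}\Big(\sum_O|B_OB_O^*(x,x')|^2\Big)^{\frac12}\\
&+2L\sum_{i=1}^L\Big(\big|(u_i\circ A)A^*(x,x')\big|+\big|A(u_i'\circ A)^*(x,x')\big|\Big),
\end{align*}
where the first sum runs over all the cells of $P$. Taking the $\ell^2$ norm in $(x,x')$ and using H\"older's inequality, we obtain
\[
\|B\|_4^2\leq C_kD^{\frac{d-2}2}\Big(\sum_O\|B_O\|_4^4\Big)^{\frac12}+4L^2\,\mathsf K_{k',4}(N)\|A\|_4^2 .
\]
By \eqref{e:cell} and \eqref{e:cols}, the sum over $O$ is at most $\mathsf K_{k,4}(C_dD^{-d}N)^4\|A\|_4^4$. This proves \eqref{e:rec4}.

\subsection{Proof of \eqref{e:recinf}}
This is the usual partition tree argument, which we include for completeness. Let $\mathcal O(x)$ be the set of cells of $P$ meeting $Z(q_x)$. By (P2), $\#\mathcal O(x)\lesssim_kD^{d-1}$. Write $m=m'+m''$, where $m'$ retains the entries $(x,y)$ for which the cell of $y$ belongs to $\mathcal O(x)$.

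If $O\notin\mathcal O(x)$, then $m_x$ is constant on $O$. So $m''$ is a sum of $O(D^d)$ symbols $u(x)\ind_O(y)$ with $|u|\leq1$, and $\|m''\|_{\M_\infty}\lesssim D^d$. For $m'$, take $z\in\ell^2(Y;\C^r)$ and let $z_O=\ind_Oz$. Then
\[
\|(m'\circ A)z\|^2=\sum_x\Big\|\sum_{O\in\mathcal O(x)}(B_Oz_O)(x)\Big\|^2\lesssim_kD^{d-1}\sum_O\|B_O\|_\infty^2\|z_O\|^2 .
\]
An application of \eqref{e:cell} gives \eqref{e:recinf}, and Proposition~\ref{p:rec} is proved. \qed

\section{Sharp bounds for semialgebraic symbols}\label{s:sharp}

\subsection{Examples for the sharpness of Theorems~\ref{t:main} and~\ref{t:plane}}
Let $H_{d,p}(N)$ be the least constant such that $\|\ind_{\mathcal H_d}\circ A\|_p\leq H_{d,p}(N)\|A\|_p$ for all scalar matrices $A$ indexed by subsets $X,Y\subset\R^d$ with at most $N$ points each. It is nondecreasing in $N$, and $1\leq H_{d,p}\leq K_{\mathcal H_d,p}$.

\begin{proposition}\label{p:lower}
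For $d\geq2$, $2\leq p\leq\infty$ and $N\geq2$,
\[
H_{d,p}(N)\gtrsim N^{\frac12-\frac1p-\frac1{2d}},\qquad H_{2,4}(N)\gtrsim\log N .
\]
\end{proposition}

\begin{proof}
By monotonicity we may take $N=n^d$, where $n=4M$ and $M$ is a large multiple of $4$. Let
\[
X=Y=\Big\{0,\frac1n,\dots,\frac{n-1}n\Big\}^d,\qquad\phi(x,y)=x_d-y_d+\sum_{i<d}x_iy_i\in[-1,d].
\]
For every $s$, the symbol $\ind_{\{\phi>s\}}$ is a section of $\ind_{\mathcal H_d}$ with a translated set of rows. Consider
\[
F(t):=\sum_{0<|l|<M}\Big(1-\frac{|l|}M\Big)\frac{e(lt)}l .
\]
This is a Fej\'er mean of a sawtooth function, so its supremum and its variation over a period are bounded uniformly in $M$. By \eqref{e:layer},
\begin{equation}\label{e:saw}
\|F(\phi)\circ A\|_p\lesssim H_{d,p}(N)\|A\|_p .
\end{equation}

We test \eqref{e:saw} on $A=\sum_lb_l\,e(l\phi)$, with $b$ supported in $[1,M/2]$. Then $F(\phi)\circ A$ has the same form, with coefficients $\widehat F*b$ supported in $(-M,3M/2)$. The matrix $e(l\phi)$ is the tensor product of $[e(l(x_d-y_d))]$ with $d-1$ copies of
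\[
T_l:=\big[e(lij/n^2)\big]_{0\leq i,j<n}.
\]
The matrices $n^{-1}[e(l(x_d-y_d))]$ are projections of rank one, mutually orthogonal for distinct $l$ modulo $n$. So for any $w$ supported in $(-M,3M/2)$,
\begin{equation}\label{e:block}
\Big\|\sum_lw_l\,e(l\phi)\Big\|_p=n\,\big\|w_l\|T_l\|_p^{d-1}\big\|_{\ell^p_l}.
\end{equation}
Clearly $\|T_0\|_p=n$ and $\|T_l\|_2=n$. For $1\leq l\leq M$ the points $li/n^2$ are $l/n^2$-separated modulo one, and the large sieve inequality \cite{MV} gives $\|T_l\|_\infty^2\leq n+n^2/l\leq2n^2/l$. Hence
\begin{equation}\label{e:Tupper}
\|T_l\|_p\lesssim n\,l^{\frac1p-\frac12},\qquad1\leq l\leq M .
\end{equation}

For the first claim let $b=\ind_{(M/4,M/2]}$. Then $|\widehat F*b(0)|\gtrsim1$, and \eqref{e:block} and \eqref{e:Tupper} give
\[
\|F(\phi)\circ A\|_p\gtrsim n^d,\qquad\|A\|_p\lesssim n^{d+\frac dp-\frac{d-1}2}.
\]
The quotient is at least a constant times $N^{\frac12-\frac1p-\frac1{2d}}$.

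For the second claim let $d=2$, $p=4$ and $b=\ind_{[1,M/2]}$. Then
\[
\|A\|_4^4\lesssim n^8\sum_{l\leq M}l^{-1}\lesssim n^8\log n .
\]
Let $1\leq l\leq\sqrt n$. Since $\widehat F$ is odd,
\[
|\widehat F*b(l)|=\sum_{j=l}^{M/2-l}\widehat F(j)\gtrsim\log n .
\]
The entries of $T_lT_l^*$ with $|i-i'|\leq n/(6l)$ have real part at least $n/2$, so $\|T_l\|_4^4\gtrsim n^4/l$. Summing over these $l$ in \eqref{e:block}, we get $\|F(\phi)\circ A\|_4^4\gtrsim n^8(\log n)^5$. Now \eqref{e:saw} gives $H_{2,4}(N)\gtrsim\log n$.
\end{proof}

This completes the proof of Theorem~\ref{t:plane}.

\subsection{Proof of the upper bound in Theorem~\ref{t:main}}
We first check that the sections of $\ind_\Sigma$ have bounded degree. Membership in $\Sigma$ is decided by the signs of finitely many polynomials $Q_1,\dots,Q_s$. Given finite sets $X,Y$, take $\sigma>0$ smaller than all the nonzero values of $|Q_i|$ on $X\times Y$. On $X\times Y$ we have $\sgn Q_i=\sgn Q_i\cdot\ind_{\{|Q_i|>\sigma\}}$. For fixed $x$, the right-hand side is locally constant in $y$ off the zero set of
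\[
q_x:=\prod_i\big(Q_i(x,\cdot)^2-\sigma^2\big),
\]
and $q_x$ has no zero on $Y$. So $K_{\Sigma,p}\leq\mathsf K_{k,p}$ for some $k=k(\Sigma)$.

Next we solve \eqref{e:rec4}. Let $\kappa$ be the infimum of the numbers $\beta\geq0$ such that $\mathsf K_{k,4}(N)\lesssim_kN^\beta$ for \emph{every} $k$. Then $\kappa\leq1$, and we claim that
\begin{equation}\label{e:kappa}
\kappa\leq\frac{d-2}{4d}.
\end{equation}
If not, there is $\beta$ with $\max\{\frac{d-2}{4d},\frac\kappa2\}<\beta<\kappa$. Fix $k$. Since $2\beta d>\frac{d-2}2$, we can choose $D$ so large that
\[
C_1D^{-d}\leq1,\qquad C_1D^{\frac{d-2}2}(C_1D^{-d})^{2\beta}\leq\tfrac12 .
\]
This choice fixes $k'$ and $C_2$. Since $2\beta>\kappa$, we have $\mathsf K_{k',4}(N)\lesssim_{k'}N^{2\beta}$. By \eqref{e:rec4}, the finite quantity
\[
\Phi(N):=\sup_{1\leq t\leq N}t^{-2\beta}\,\mathsf K_{k,4}(t)^2
\]
satisfies $\Phi(N)\leq\frac12\Phi(N)+C$, with $C$ independent of $N$. Thus $\mathsf K_{k,4}(N)\lesssim_kN^\beta$ for every $k$, which contradicts $\beta<\kappa$. This proves \eqref{e:kappa}.

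The same choice of a large $D$ in \eqref{e:recinf} gives $\mathsf K_{k,\infty}(N)\lesssim_{k,\beta}N^\beta$ for every $\beta>\frac{d-1}{2d}$. The two exponents
\[
\frac{d-2}{4d}\qquad\text{and}\qquad\frac{d-1}{2d}
\]
are the values of $\frac12-\frac1p-\frac1{2d}$ at $p=4$ and $p=\infty$. Interpolation finishes the proof. \qed

\section{Application to Bochner--Riesz symbols}\label{s:br}
In this section we prove Theorem~\ref{t:br}. Put $\beta:=d(\frac12-\frac1p)-\frac12\geq0$. All symbols are restricted to a product of cubes $Q\times Q'$ containing the support of $\chi$.

Suppose that the derivatives in $x$ of a symbol $\rho(x,y)$, up to order $a+1$, are bounded by $C$ on the double of $Q$, uniformly in $y$. After inserting a cutoff in $x$ and expanding in a Fourier series, we can write $\rho=\sum_\nu e(\nu\cdot x)\rho_\nu(y)$ on $Q\times Q'$, with $\sum_\nu\sup|\rho_\nu|\lesssim_QC$. Hence
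\begin{equation}\label{e:smooth}
\|\rho\|_{\M_p}\lesssim_QC .
\end{equation}
In particular the factor $\chi$ may be dropped.

On the range of $\phi$, the function $s_+^\alpha$ agrees with a compactly supported element of the Besov space $B^{1+\alpha}_{1,\infty}(\R)$. Its Littlewood--Paley decomposition gives
\[
\phi_+^\alpha=\sum_{j\geq0}2^{-j\alpha}\eta_j(2^j\phi),\qquad\operatorname{supp}\widehat{\eta_j}\subset[-2,2],\qquad\|\eta_j\|_{L^1}\lesssim1,
\]
with uniform convergence. Fix $j$, and write $\eta=\eta_j$ and $\delta=2^{-j}$. Since $\alpha>\beta$, it suffices to prove that for $0<\eps<1$
\begin{equation}\label{e:piece}
\|\eta(\phi/\delta)\|_{\M_p}\lesssim_{\phi,\eps}\delta^{-\beta-(d+1)\eps}.
\end{equation}

Split $Q'$ into $O(\delta^{-d\eps})$ cubes of side at most $\delta^\eps$. By the triangle inequality we may restrict $y$ to one of them, and prove the bound $\delta^{-\beta-\eps}$. Let $q_x$ be the Taylor polynomial of $\phi(x,\cdot)$ of degree $k=\lceil1/\eps\rceil$ at the center of this cube. Let $y^*$ be a point of $\delta\mathbb Z^d$ nearest to $y$. By Taylor's theorem, applied to $\phi$ and to its derivatives in $x$, the symbol
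\[
\rho(x,y):=\delta^{-1}\big(\phi(x,y)-q_x(y^*)\big)
\]
satisfies the hypothesis of \eqref{e:smooth} with a constant independent of $\delta$. As $\eta$ is entire,
\begin{equation}\label{e:taylor}
\eta(\phi/\delta)=\sum_{i\geq0}\frac{\rho^i}{i!}\,\eta^{(i)}\big(q_x(y^*)/\delta\big)
=\sum_{i\geq0}\frac{\rho^i}{i!}\int_\R\eta^{(i+1)}(s)\,\ind_{\{q_x(y^*)-\delta s>0\}}\,ds .
\end{equation}
The indicators in \eqref{e:taylor} are sections of the single semialgebraic set
\[
\Sigma_k:=\{(q,y):\ q\text{ a polynomial of degree at most }k,\ q(y)>0\},
\]
with $O(\delta^{-d})$ distinct columns. By Theorem~\ref{t:main} their norms are $O_\eps(\delta^{-\beta-\eps})$. Bernstein's inequality gives $\|\eta^{(i)}\|_{L^1}\lesssim C^i$ with an absolute constant $C$. Since the norm is submultiplicative, the series \eqref{e:taylor} converges in $\M_p$ and its sum has norm $O_{\phi,\eps}(\delta^{-\beta-\eps})$. This proves \eqref{e:piece} and the theorem. \qed

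\begin{remark}\label{r:br}
The restriction $p\geq4$ entered this proof only through Theorem~\ref{t:main}. If that theorem held at $p=\frac{2d}{d-1}$, then so would Theorem~\ref{t:br}, for all $\alpha>0$. The symbol $(1-|x-y|^2)_+^\alpha$ is a finite sum of block diagonal symbols whose blocks are translates of compactly supported ones. By transference \cite{CdlS}, the Bochner--Riesz conjecture in $\R^d$ would follow, with matrix coefficients.
\end{remark}

\end{document}
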